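\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,
  urlcolor=blue!45!black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathcal F}
\newcommand{\Lr}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
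\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{itemsep=0.2em,topsep=0.3em}

\begin{document}
\begin{center}
  {\Large The Freudenthal variety is not of\\[1mm]
  finite Laurent phenomenon type}\\[5mm]
  {\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
A Coxeter element singles out a set of frozen coordinates on every minuscule
variety. Daisey and Ducat showed that, with these coordinates frozen, the
coordinate ring of the Cayley plane is a Laurent phenomenon algebra of finite
type, and they conjectured the same for the Freudenthal variety. We construct
a Laurent phenomenon structure of the predicted rank on the Freudenthal
variety and prove that no such structure is of finite type. More generally,
every minuscule variety $X$ has such a structure, and finite type occurs
exactly when $\dim X$ is at most the Coxeter number plus the rank of the
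group. This extends Scott's classification for Grassmannians and gives a new
finite case, $\OG(6,12)$. The proof uses Daisey's polynomial residues to turn
finite type into a question about polynomial curves on the affine cone.
\end{abstract}

\tableofcontents

\section{Introduction}
Scott \cite{scott} proved that the homogeneous coordinate ring of the
Grassmannian $\Gr(k,l)$ is a cluster algebra whose frozen variables are the
$l$ cyclically consecutive Pl\"ucker coordinates, and that it is of finite
type precisely when $(k-2)(l-k-2)<4$. Geiss, Leclerc and Schr\"oer
\cite{gls-flag} constructed cluster structures on other partial flag
varieties, but theirs are of infinite type for the two exceptional minuscule
varieties, the Cayley plane and the Freudenthal variety.

The Laurent phenomenon algebras (LP algebras) of Lam and Pylyavskyy \cite{lp}
offer a different extension of Scott's theorem, in which the frozen variables
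keep their cyclic symmetry. Project the weights of a minuscule representation
to the Coxeter plane, and freeze the coordinates on the outer ring. For
Grassmannians this is Scott's choice. For spinor varieties it leads to the
multidimensional cube recurrence, whose Laurent property is due to Henriques
and Speyer \cite{hs}; the case $\OG(5,10)$ is of finite type
\cite{ducat,dd}. Daisey and Ducat \cite{dd} found a seed for the Cayley plane
and checked by computer that it generates $264$ seeds and $32$ cluster
variables. The varieties $\Gr(2,5)$, $\OG(5,10)$ and the Cayley plane belong
to the diagrams $E_4$, $E_5$ and $E_6$. Daisey and Ducat conjectured that the
next member of the sequence, the Freudenthal variety of type $E_7$, also
gives an LP algebra of finite type \cite[Sections~3.3 and~6]{dd}.

We disprove this conjecture, and decide the same question for all minuscule
varieties. Let $X=G/P$ be a complex minuscule variety other than a projective
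space, with $G$ simple and simply laced. Write $r$ for the rank of $G$, $h$
for its Coxeter number, and $R$ for the homogeneous coordinate ring of $X$.
The outer ring consists of $h$ coordinates, and we put
\begin{equation}\label{eq:setup}
 A=\CC[a_1,\ldots,a_h]\subset R,\qquad n=\dim X+1-h,
\end{equation}
where $a_1,\ldots,a_h$ are these coordinates. Following \cite{dd}, an
\emph{LP structure} on $X$ is an LP algebra over $A$ whose upper algebra is
$R$. Its rank is necessarily $n$. The coefficient ring is part of the
problem, and we make no claim about arbitrary choices of frozen variables.

\begin{remark}
The conjecture does not specify an initial seed. Exhibiting one seed with an
infinite mutation class would therefore not refute it, since the same ring
might have a second, unrelated mutation class. We need an obstruction that
depends only on the pair $A\subset R$.
\end{remark}

Such an obstruction is suggested by Daisey's recent proof that linear LP
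algebras are of finite type \cite{daisey}. He observes that the upper algebra
modulo a cluster variable embeds in a polynomial ring $\kk[T]$, and he
compares degrees in $T$ to find one element divisible by all cluster
variables. We apply this idea to all homomorphisms $R\to\kk[T]$ over $A$ and
prove a converse, which makes finite type a property of the pair
$A\subset R$. The problem is then to decide, variety by variety, whether
these homomorphisms have a common kernel.

\begin{thm}\label{thm:main}
Let $X$, $h$ and $r$ be as above.
\begin{enumerate}
\item The variety $X$ has an LP structure.
\item If $\dim X\leq h+r$, then every LP structure on $X$ is of finite type.
These varieties are the even-dimensional quadrics, $\Gr(2,l)$, $\Gr(3,6)$,
$\Gr(3,7)$, $\Gr(3,8)$, $\OG(5,10)$, $\OG(6,12)$, and the Cayley plane.
\item If $\dim X>h+r$, then no LP structure on $X$ is of finite type.
\end{enumerate}
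In particular, the Freudenthal variety has an LP structure of rank $10$, but
none of finite type.
\end{thm}

For Grassmannians the inequality is Scott's. We rely on \cite{scott} and
\cite{dd} for one structure on each Grassmannian and on the Cayley plane.
The new cases are the Freudenthal variety and $\OG(l,2l)$ for $l\geq6$, and
they are treated without computer calculation. The closest general theory is
due to Fei \cite{fei-branching,fei-theta}, who studies upper LP algebras
through their volume forms and leading exponents. He also mentions a
companion paper on minuscule Grassmannians, which we have not seen.

Section~\ref{sec:preliminaries} lists the results that we quote.
Section~\ref{sec:curves} builds seeds from volume forms and relates finite
type to polynomial curves. Section~\ref{sec:freudenthal} settles the
conjecture, using a presentation of the $E_6$ cubic with a symmetry of order
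nine. Section~\ref{sec:spinor} treats the spinor varieties and completes the
proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}
We refer to \cite{lp} for the foundations of LP algebras. The rule for
mutating exchange polynomials is never used below, so we omit it.

\subsection{Seeds and upper algebras}
In this subsection $A$ may be any unique factorisation domain.

\begin{defn}[Seed]
A \emph{seed} of rank $n$ over $A$ consists of a \emph{cluster}
$\mathbf x=\{x_1,\ldots,x_n\}$, which freely generates the ambient field
over $\Frac(A)$, and \emph{exchange polynomials}
$f^1,\ldots,f^n\in A[\mathbf x]$. Each $f^i$ is required to be irreducible,
independent of $x_i$, and divisible by no $x_j$.
\end{defn}

Mutation at $i$ gives a new seed in which $x_i$ is replaced by $x_i'$, where
\begin{equation}\label{eq:exchange}
 x_ix_i'=f^i\prod_{j\ne i}x_j^{-e_{ij}}
\end{equation}
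for certain integers $e_{ij}\geq0$. The \emph{upper algebra} $\U$ is the
intersection of the Laurent rings of all seeds reachable by mutation. It
contains every cluster variable \cite[Theorem~5.1]{lp}. The LP algebra is
\emph{of finite type} if it has finitely many seeds up to units of $A$.

For a given seed, put
\[
 \Lr=A[x_1^{\pm1},\ldots,x_n^{\pm1}],\qquad B_i=A[x_j^{\pm1}:j\ne i],
\]
and let $\nu_i$ be the $f^i$-adic valuation of the neighbouring Laurent ring
$B_i[(f^i/x_i)^{\pm1}]$. Then $\nu_i(x_j)=\delta_{ij}$.

\begin{prop}[Daisey]\label{prop:daisey}
The following hold for every seed.
\begin{enumerate}
\item Each $x_i$ is prime in $\U$, and it divides a nonzero $u\in\U$ if and
only if $\nu_i(u)>0$.
\item There is an $A$-algebra homomorphism $\U\to(B_i/(f^i))[T]$ which has
kernel $x_i\U$ and sends $x_i'$ to $T$.
\item If there are finitely many cluster variables up to $A^\times$, then
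the LP algebra is of finite type.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[Lemmas~3.4 and~3.5, Proposition~5.6]{daisey}. The first part rests
on Fei's starfish theorem \cite[Theorem~1.3]{fei-branching}.
\end{proof}

Every element of $\Lr$ is an element of $\U$ divided by a monomial.
Cancelling variables by means of (1), we obtain
\begin{equation}\label{eq:upper}
 \U=\{u\in\Lr:\nu_i(u)\geq0\text{ for all }i\}.
\end{equation}

\subsection{Minuscule varieties}
The varieties in Theorem~\ref{thm:main} are listed below.
\begin{center}
\begin{tabular}{lcccc}
\toprule
$X$&$G$&$\dim X$&$h$&$\dim X\leq h+r$\\
\midrule
$\Gr(k,l)$, $2\leq k\leq l-2$&$A_{l-1}$&$k(l-k)$&$l$&$(k-2)(l-k-2)<4$\\
quadric, $m\geq2$&$D_{m+1}$&$2m$&$2m$&yes\\
$\OG(m+1,2m+2)$, $m\geq3$&$D_{m+1}$&$\binom{m+1}2$&$2m$&$m\leq5$\\
Cayley plane&$E_6$&$16$&$12$&yes\\
Freudenthal variety&$E_7$&$27$&$18$&no\\
\bottomrule
\end{tabular}
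\end{center}
The ring $R$ is generated by one coordinate for each weight of the minuscule
representation. Elements of the Weyl group lift to automorphisms of $R$ which
permute these coordinates up to scalars. The frozen weights form one orbit,
of length $h$, of a Coxeter element. From now on $A$ is as in
\eqref{eq:setup}, $K=\Frac(A)$ and $\F=\Frac(R)$. The field $\F$ has
transcendence degree $h+n$ over $\CC$.

We use three standard facts. First, $R$ is a unique factorisation domain with
$R^\times=\CC^\times$. Second, for each weight coordinate $z$, the ring
$R[z^{-1}]$ is a polynomial ring over $\CC[z^{\pm1}]$. Third, $X$ has Fano
index $h$. Hence the affine cone minus its vertex has a nowhere vanishing top
form $\omega_0$, homogeneous of degree $h$.

\begin{example}\label{ex:quadric}
For a quadric, $R=A[z,z']/(zz'-f)$, where $f\in A$ is a nondegenerate
quadratic form in $2m\geq4$ variables. This is the upper algebra of the
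rank-one seed $(z,f)$, which is of finite type.
\end{example}

\section{Torus charts and polynomial curves}\label{sec:curves}
This section contains the tools common to all cases. They allow us to work
with the equations of $X$ and avoid computing mutations.

\subsection{Seeds from volume forms}
The following criterion combines the use of factoriality in \cite{gls-fact}
with the view of seeds as volume-preserving torus charts \cite{ghk,ducat}.
The opposite passage, from a seed to a factorial ring with a volume form, is
described in \cite[Section~1]{fei-theta}.

\begin{prop}\label{prop:chart}
Let $x_1,\ldots,x_n$ be pairwise nonassociated primes of $R$ such that
$\F=K(x_1,\ldots,x_n)$. Suppose that
\[
 \omega=da_1\wedge\cdots\wedge da_h\wedge
 \frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}
\]
is a nonzero scalar multiple of $\omega_0$. Then $\{x_1,\ldots,x_n\}$ is a
cluster of an LP structure on $X$.
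\end{prop}
\begin{proof}
By transcendence degree, $A[\mathbf x]$ is a polynomial ring over $\CC$ in
$h+n$ variables. Recall the following fact about the local ring of a smooth
complex variety along a subvariety. If $g_1,\ldots,g_e$ is a regular system
of parameters, then a top form $dg\wedge dt=dg_1\wedge\cdots\wedge dg_e\wedge
dt_1\wedge dt_2\wedge\cdots$ is a local generator exactly when the residues
of the $t_j$ form a transcendence basis of the residue field.

Let $\pi$ be a prime element of $R$, and let $e$ be the height of
$\mathfrak p=\pi R\cap A[\mathbf x]$. Since $\pi$ is a quotient of
polynomials, $e\geq1$. Choose $g$ and $t$ in $A[\mathbf x]$ so that
$dg\wedge dt$ is a generator at $\mathfrak p$. It is a unit multiple of
$x_1\cdots x_n\omega$ there, so
\begin{equation}\label{eq:order}
 \ord_\pi(dg\wedge dt)=\ord_\pi(x_1\cdots x_n).
\end{equation}
Modulo $\pi$, each $dg_s$ is a multiple of $d\pi$. The left side is therefore
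at least $e-1$, and $e=1$ whenever $\pi$ is associated to no $x_i$.

We deduce that $R\subseteq\Lr$. Write $u\in R$ as a quotient $u_1/u_2$ of
coprime polynomials, and suppose that $u_2$ has an irreducible factor $f$
which is not a scalar multiple of any $x_i$. Then $f$ has a prime factor
$\pi$ in $R$ associated to no $x_i$, and for this factor $\mathfrak p=(f)$.
But $u_1=uu_2\in\mathfrak p$, contradicting coprimality.

Now take $\pi=x_i$. Then $\mathfrak p$ is generated by $x_i$ and a prime
$\mathfrak q$ of $A[x_j:j\ne i]$ of height $e-1$. Choose $g_1=x_i$ and
$g_2,\ldots,g_e\in\mathfrak q$, and write $g_s=x_i^{m_s}u_s$ with $m_s\geq1$
and $u_s\in R$ prime to $x_i$. Equation \eqref{eq:order} becomes
\[
 m_2+\cdots+m_e+
 \ord_{x_i}(dx_i\wedge du_2\wedge\cdots\wedge du_e\wedge dt)=1.
\]
For $e=1$ the left side would be zero, by the fact recalled above. Hence
$e=2$, $m_2=1$, and the last term is zero. Thus $\mathfrak q=(f^i)$ is
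principal, and we may take $g_2=f^i$. The residue of $f^i/x_i$ modulo $x_i$
is then transcendental over the residue field of $\mathfrak q$.

No $x_j$ with $j\ne i$ lies in $\mathfrak q$, so $(\mathbf x,\mathbf f)$ is a
seed. The valuation $\ord_{x_i}$ is nonnegative on $B_i[(f^i/x_i)^{\pm1}]$,
with centre $(f^i)$, so it equals $\nu_i$. Since $R$ is factorial and
$R[(x_1\cdots x_n)^{-1}]=\Lr$, equation \eqref{eq:upper} gives $\U=R$.
\end{proof}

\begin{remark}\label{rem:cell}
For homogeneous $x_i$, the condition on $\omega$ can be checked on one open
cell. If $\omega$ has no zeros or poles where a weight coordinate $z$ is
nonzero, then $\omega/\omega_0$ is a unit of degree zero in $R[z^{-1}]$, and
is therefore constant.
\end{remark}

\begin{lem}\label{lem:partner}
Let $\mathbf x$ be a cluster of an LP structure on $X$. If $y\in R$ is
irreducible and $x_iy\in B_i$, then $y$ is a scalar multiple of $x_i'$.
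\end{lem}
\begin{proof}
Since $\nu_i(x_iy)>0$, the polynomial $f^i$ divides $x_iy$ in $B_i$. So
$x_i'$ divides $y$ in $\Lr$. It is a prime of $R$ which does not become a
unit in $\Lr$, so it divides $y$ in $R$.
\end{proof}

\subsection{Polynomial curves detect finite type}
\begin{defn}
A \emph{polynomial curve} is an $A$-algebra homomorphism $\rho:R\to\kk[T]$,
where $\kk$ is a field containing $A$, whose image is not contained in $\kk$.
Polynomial curves are \emph{dense} on $X$ if no nonzero element of $R$ lies
in the kernel of all of them.
\end{defn}

The first half of the next proof is the argument of \cite{daisey}. The second
half uses leading exponents in the role of the $g$-vectors of \cite{fz4}, as
is also done in \cite{fei-theta}.

\begin{prop}\label{prop:criterion}
An LP structure on $X$ is of finite type if and only if polynomial curves are
not dense on $X$.
\end{prop}
\begin{proof}
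Fix an initial seed $(\mathbf x,\mathbf f)$. Suppose that every polynomial
curve kills $H\ne0$. Let $v$ be a cluster variable, with exchange polynomial
$f$ and mutation partner $v'$ in some seed. If $f\notin A$, then $f$ divides
no nonzero element of $A$ in the Laurent ring of that seed.
Proposition~\ref{prop:daisey}(2) then yields a polynomial curve with kernel
$vR$, so $v\mid H$. If $f\in A$, then $vv'\mid f$ in $R$ by
\eqref{eq:exchange}. As $f$ is prime in $\Lr$, one of $v,v'$ is a unit of
$\Lr$, and is hence associated to some $x_i$. Then $\nu_i(f)>0$, so $f$ is
associated to $f^i$. In both cases $v$ is a prime factor of
$Hf^1\cdots f^n$. Finite type follows from Proposition~\ref{prop:daisey}(3).

Conversely, assume finite type, and let $H$ be the product of all cluster
variables, taken up to scalars. Suppose that a polynomial curve $\rho$ has
$\rho(H)\ne0$. It extends to $\Lr\to\kk(T)$. The vector
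$\delta=(\deg\rho(x_1),\ldots,\deg\rho(x_n))$ is nonzero, since otherwise
$\rho(\Lr)\subseteq\kk$. Order $\Z^n$ by the value of
$\langle\delta,\cdot\rangle$, breaking ties lexicographically. Let $g(u)$ be
the greatest exponent of a nonzero $u\in\Lr$, and extend $g$ to a
homomorphism $\F^\times\to\Z^n$. Every cluster variable $v$ satisfies
\begin{equation}\label{eq:halfspace}
 0\leq\deg\rho(v)\leq\langle\delta,g(v)\rangle.
\end{equation}

Let $\mathbf q$ be a cluster for which $g(q_1),\ldots,g(q_n)$ is a basis of
$\RR^n$; the initial cluster is one. Distinct Laurent monomials in
$\mathbf q$ have distinct values of $g$. So $g(q_iq_i')$ is the value of $g$
on one term of the exchange relation, and lies in the span of the $g(q_j)$
with $j\ne i$. Thus the mutated cluster also gives a basis, and the cones
spanned by the two bases lie on opposite sides of a common facet.

Let $W$ be the union of the finitely many cones of all clusters, and $\Sigma$
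the union of their faces of codimension at least two. By the last paragraph,
$W\setminus\Sigma$ is open and closed in the connected set
$\RR^n\setminus\Sigma$. Hence $W=\RR^n$. This contradicts
\eqref{eq:halfspace}, which places $W$ in a half-space.
\end{proof}

The second half uses only that $R$ contains the cluster variables and lies in
$\Lr$. Our negative results therefore also hold if an LP structure is defined
by asking that the cluster variables generate $R$ over $A$.

\subsection{A supply of polynomial curves}
We shall prove density by fixing all but two coordinates. The recursion below
is the rank-two mutation of \cite[Section~6]{lp}; for integers it goes back
to Mills \cite{mills}.

\begin{lem}\label{lem:ranktwo}
Let $L$ be a field with $A\subset L\subset\F$, generated over $\CC$ by
$h+n-2$ elements. Let $\phi,\psi$ be polynomials in one variable over $L$
with nonzero constant terms and $\deg\phi\cdot\deg\psi=4$. Suppose that
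$u,w\in\F^\times$ satisfy
\begin{equation}\label{eq:ranktwo}
 R\subseteq L\bigl[u^{\pm1},w,\psi(u)/w\bigr]\cap
            L\bigl[u,w^{\pm1},\phi(w)/u\bigr].
\end{equation}
Then polynomial curves are dense on $X$.
\end{lem}
\begin{proof}
Since $\F=L(u,w)$, the elements $u,w$ are algebraically independent over
$L$. Let $\kk$ be an algebraic closure of $L$, and put $b=\deg\phi$,
$c=\deg\psi$. Call a pair $(U,W)$ of nonconstant polynomials in $\kk[T]$ a
\emph{solution} for $(\phi,\psi)$ if $U\mid\phi(W)$ and $W\mid\psi(U)$. Then
$U$ and $W$ are coprime, because $\phi(0)\ne0$. By \eqref{eq:ranktwo}, the
substitution $\rho:(u,w)\mapsto(U,W)$ sends $R$ into
$\kk[T][U^{-1}]\cap\kk[T][W^{-1}]=\kk[T]$.

We construct solutions simultaneously for all pairs $(\phi,\psi)$ over $\kk$
of degrees $(b,c)$ with nonzero constant terms. If $\theta$ is a root of
$\phi$, then $(T,\theta\psi(T)/\psi(0))$ is a solution of degrees $(1,c)$.
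Given any solution, put $U'=\phi(W)/U$ and $\psi^*(t)=t^c\psi(\phi(0)/t)$.
Modulo $W$ we have $UU'\equiv\phi(0)$, and hence
$U^c\psi^*(U')\equiv\phi(0)^c\psi(U)\equiv0$. So $(U',W)$ is a solution for
$(\phi,\psi^*)$, provided that $U'$ is nonconstant. Up to scalars,
$\psi\mapsto\psi^*$ is an involution. Thus, if all pairs have solutions of
degrees $(i,j)$, then all have solutions of degrees $(bj-i,j)$, and
symmetrically $(i,ci-j)$, as long as these degrees are positive. Alternating
the two moves and using $bc=4$ gives solutions of degrees $(2s-1,sc)$ for
every $s\geq1$.

The ratios $sc/(2s-1)$ are distinct. For large $s$, the monomials of a given
nonzero element of $L[u^{\pm1},w^{\pm1}]$ therefore have distinct degrees in
$T$, and the element has nonzero image. Write $u=u_1/u_2$ with
$u_1,u_2\in R$, and apply this to $Hu_2$, where $0\ne H\in R$. Then
$\rho(H)\ne0$, and $\rho(u_1)=U\rho(u_2)$ is nonconstant.
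\end{proof}

\section{The Freudenthal variety}\label{sec:freudenthal}
In this section $X$ is the Freudenthal variety, so $h=18$ and $n=10$. We work
on the open cell of a weight which projects to the centre of the Coxeter
plane.

\subsection{A cyclic form of the cubic}
We use the following standard description; see \cite{lm} and
\cite[\S39]{kmrt}. Let $J$ be the space of triples of $3\times3$ matrices,
with cubic form
\[
 N=\det Z_0+\det Z_1+\det Z_2-\tr(Z_0Z_1Z_2).
\]
The stabiliser of $N$ is the simply connected group of type $E_6$, and the
matrix entries are weight coordinates. The cone over $X$ is the closure of
\[
 \bigl\{\bigl(z,\ \xi,\ z^{-1}dN(\xi),\ z^{-2}N(\xi)\bigr):
 z\ne0,\ \xi\in J\bigr\}
 \subset\CC\oplus J\oplus J^*\oplus\CC.
\]
Dual coordinates on $J$ and $J^*$ have opposite $E_7$ weights.

Write $Z_e=(m_{e+3s,\,e+1+3t})_{s,t=0,1,2}$, with indices in $\Z/9$, and
rename the $27$ entries as
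\[
 a_k=m_{k+1,k-1},\qquad v_k=m_{k-2,k+2},\qquad y_k=m_{k+4,k-4}
 \qquad(k\in\Z/9).
\]
Expanding the determinants and the trace gives
\begin{equation}\label{eq:cubic}
\begin{split}
 N={}&\sum_{k=0}^2
 (a_ka_{k+3}a_{k+6}+v_kv_{k+3}v_{k+6}+y_ky_{k+3}y_{k+6})
 -\sum_{k\in\Z/9}a_kv_ky_k\\
 &-\sum_{k\in\Z/9}
 (a_{k-1}a_{k+1}v_k+v_{k-2}v_{k+2}y_k+y_{k-4}y_{k+4}a_k).
\end{split}
\end{equation}
Thus $R[z^{-1}]=\CC[z^{\pm1},a,v,y]$. Let $b_k=z^{-1}\partial N/\partial a_k$
be the coordinate opposite to $a_k$.

\begin{lem}\label{lem:orbit}
Every orbit of length $18$ of a Coxeter element on the $56$ weights is
conjugate under the Weyl group to the set of weights of
$\{a_k,b_k:k\in\Z/9\}$.
\end{lem}
\begin{proof}
The substitutions
\[
 (a_k,v_k,y_k)\mapsto(a_{k+1},v_{k+1},y_{k+1}),\qquad
 (a_k,v_k,y_k)\mapsto(v_{7k},y_{7k},a_{7k})
\]
preserve \eqref{eq:cubic} and permute the weight lines. They define elements
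$\sigma,\sigma'$ of $W(E_6)\subset W(E_7)$. As $\sigma$ has order nine, the
element $-\sigma\in W(E_7)$ has a primitive eighteenth root of unity as an
eigenvalue. This property characterises Coxeter elements
\cite[Section~9]{kostant}, and they form a single conjugacy class. The three
orbits of $-\sigma$ of length $18$ consist of the weights of the $a_k$, the
$v_k$, or the $y_k$, together with their negatives. They are permuted
transitively by $\sigma'$.
\end{proof}

We may therefore take $A=\CC[a_k,b_k:k\in\Z/9]$. The lemma also shows that
freezing either of the two inner rings of length $18$ would give the same
answer. Differentiating \eqref{eq:cubic}, we obtain the nine equations
\begin{equation}\tag{$\mathrm E_k$}
 y_kv_k+a_{k+2}v_{k+1}+a_{k-2}v_{k-1}+y_{k+4}y_{k+5}
 =a_{k+3}a_{k+6}-zb_k.
\end{equation}
They are linear in $v$. Their matrix $M$ has entries $M_{kk}=y_k$,
$M_{k,k+1}=a_{k+2}$ and $M_{k,k-1}=a_{k-2}$, and is zero elsewhere.

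\subsection{A seed of principal minors}
For $1\leq j\leq9$, let $Y_j$ be the principal minor of $M$ on
$\{1,\ldots,j\}$. Such nested minors also form clusters in the graph LP
algebras of \cite{lp-linear}. Let $x_j\in R$ be the quotient of $Y_j$ by the
largest power of $z$ which divides it in $R$.

\begin{thm}\label{thm:e7-seed}
The set $\{x_1,\ldots,x_9,z\}$ is a cluster of an LP structure on the
Freudenthal variety.
\end{thm}
\begin{proof}
We have $Y_1=y_1$, and $Y_j=y_jY_{j-1}+W_j$ for $j\geq2$, where $W_j$ is a
polynomial in the $a_k$ and $y_1,\ldots,y_{j-1}$ of degree at most $j-2$ in
$y$. It is nonzero, as it contains the term
$-a_{j+1}a_{j-2}y_1\cdots y_{j-2}$. Since $Y_{j-1}$ has degree $j-1$ in $y$,
it does not divide $W_j$. By induction, every $Y_j$ is irreducible in
$\CC[a,y]$, and hence prime in $R[z^{-1}]$. The coordinate $z$ is prime in
$R$ because it has degree one. So $x_1,\ldots,x_9,z$ are pairwise
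nonassociated homogeneous primes of $R$.

The field $K(x_1,\ldots,x_9,z)$ contains $y_1,\ldots,y_9$ by the recursion,
and then contains the $v_k$ by Cramer's rule. It therefore equals $\F$.
Modulo $dz$ and the $da_k$, we have
\[
 \bigwedge_j\frac{dx_j}{x_j}=\bigwedge_j\frac{dY_j}{Y_j}
 =\frac1{Y_9}\bigwedge_jdy_j.
\]
Modulo the $dy_k$ as well, the equations $(\mathrm E_k)$ give
$\bigwedge db_k=\pm z^{-9}Y_9\bigwedge dv_k$. Hence
\[
 \omega=\pm z^{-10}\,dz\wedge\bigwedge da_k\wedge\bigwedge dv_k
 \wedge\bigwedge dy_k.
\]
Now apply Remark~\ref{rem:cell} and Proposition~\ref{prop:chart}.
\end{proof}

\subsection{Polynomial curves are dense}
We next fix eight further coordinates, chosen so that seven of the nine
equations become linear. The two that remain define a cubic surface to which
Lemma~\ref{lem:ranktwo} applies.

\begin{thm}\label{thm:e7-dense}
Polynomial curves are dense on the Freudenthal variety.
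\end{thm}
\begin{proof}
Put
\[
 L=K(z,v_4,y_1,y_2,y_3,y_6,y_7,y_8),\qquad
 L_0=\CC(a_0,\ldots,a_8,y_1,y_2,y_3,y_6,y_7,y_8).
\]
The field $L$ is generated over $\CC$ by $26=h+n-2$ elements, and
$\eps=1/v_4$ is transcendental over $L_0$. Write $\equiv$ for equality up to
adding an element of $L$. Let $Y'$ be the principal minor of $M$ on
$\{6,7,8\}$. Both $Y_3$ and $Y'$ lie in $L_0^\times$.

Equations $(\mathrm E_1)$--$(\mathrm E_3)$ and
$(\mathrm E_6)$--$(\mathrm E_8)$ read
\begin{align}
 \begin{pmatrix}y_1&a_3&0\\a_0&y_2&a_4\\0&a_1&y_3\end{pmatrix}
 \begin{pmatrix}v_1\\v_2\\v_3\end{pmatrix}
 &\equiv-\begin{pmatrix}a_8v_0+y_6y_5\\0\\0\end{pmatrix},
 \label{eq:block1}\\
 \begin{pmatrix}y_6&a_8&0\\a_5&y_7&a_0\\0&a_6&y_8\end{pmatrix}
 \begin{pmatrix}v_6\\v_7\\v_8\end{pmatrix}
 &\equiv-\begin{pmatrix}a_4v_5\\0\\a_1v_0+y_3y_4\end{pmatrix}.
 \label{eq:block2}
\end{align}
Solving \eqref{eq:block1} for $v_3$ and substituting in $(\mathrm E_4)$
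gives
\begin{equation}\label{eq:y4}
 y_4\equiv\eps\bigl(\lambda a_8v_0+\lambda y_6y_5-y_8y_0-a_6v_5\bigr),
 \qquad\lambda=\frac{a_0a_1a_2}{Y_3}.
\end{equation}
These three displays express $v_1,v_2,v_3,y_4,v_6,v_7,v_8$ as affine-linear
functions of $v_0,y_0,v_5,y_5$ over $L$. Apart from the constant terms, their
coefficients lie in $L_0[\eps]$. To see that such a coefficient is nonzero,
it suffices to evaluate it at $\eps=0$.

Equation $(\mathrm E_5)$ becomes
\begin{equation}\label{eq:quadric1}
 v_5y_5=\ell,\qquad \ell\equiv-a_7v_6-y_1y_0.
\end{equation}
At $\eps=0$, the coefficients of $v_0$ and $y_0$ in $\ell$ are
$a_0a_1a_7a_8/Y'$ and $-y_1$. Both coefficients are therefore nonzero.

In $(\mathrm E_0)$, substitute \eqref{eq:y4} into $y_4y_5$ and replace
$v_5y_5$ by $\ell$. Completing the product in the quadratic terms, we get
\begin{equation}\label{eq:quadric2}
 (v_0-\eps y_8y_5)(y_0+\eps\lambda a_8y_5)+\kappa y_5^2=\ell',
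 \qquad\kappa=\eps\lambda(y_6+\eps a_8y_8)\ne0,
\end{equation}
where $\ell'\equiv\eps a_6\ell-a_2v_1-a_7v_8-\gamma y_5$ and $\gamma\in L$ is
the constant term of $y_4$. The coefficient $\theta$ of $v_5$ in $\ell'$ lies
in $L_0[\eps]$ and takes the value $a_4a_5a_6a_7/Y'$ at $\eps=0$. Hence
$\theta\ne0$.

Add elements of $L$ to the two factors in \eqref{eq:quadric2} so as to absorb
their occurrences in $\ell'$, and call the results $p$ and $q$. Similarly,
let $u$ be $y_5$ minus the coefficient of $v_5$ in $\ell$. The two equations
take the form
\[
 pq+\kappa u^2=\theta v_5+\gamma_1u+\gamma_0,\qquad
 v_5u=\alpha_0p+\beta_0q+\delta_1u+\delta_0
\]
over $L$, where $\alpha_0,\beta_0$ are the nonzero coefficients found after
\eqref{eq:quadric1}. The first equation puts $v_5$ in $L[p,q,u]$, and
therefore $R\subseteq L[p,q,u]$. Eliminating $v_5$ leaves
\[
 pqu=\alpha p+\beta q+C(u),
\]
where $\alpha=\theta\alpha_0$ and $\beta=\theta\beta_0$ are nonzero, and $C$
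is a cubic over $L$ with leading coefficient $-\kappa$.

Finally, put $w=pu-\beta$, $\phi(t)=t+\beta$ and $\psi(t)=tC(t)+\alpha\beta$.
Then $w(qu-\alpha)=\psi(u)$. If $u$ or $w$ were zero, then $\F=L(p,q,u)$
would have transcendence degree at most one over $L$, which is impossible.
Thus
\[
 p=\frac{\phi(w)}u,\qquad
 q=\frac{\psi(u)/w+\alpha}{u}=\frac{\alpha p+C(u)}{w}.
\]
This proves \eqref{eq:ranktwo} with $\deg\phi=1$ and $\deg\psi=4$, and
Lemma~\ref{lem:ranktwo} applies.
\end{proof}

Together with Proposition~\ref{prop:criterion}, this disproves the conjecture
of Daisey and Ducat.

\section{Spinor varieties and the classification}\label{sec:spinor}
Write $S_m=\OG(m+1,2m+2)$ for $m\geq3$. We show that the change from finite
to infinite type happens between $S_5$ and $S_6$.

\subsection{The cube recurrence}
Let $C$ be a generic skew-symmetric matrix with rows labelled
$1,\ldots,m,\infty$. For a word $\alpha$ of even length in these labels, let
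$[\alpha]$ be the corresponding Pfaffian. The ring $R$ of $S_m$ is generated
by elements $P_I$, for $I\subseteq\{1,\ldots,m\}$, where $P_\varnothing$ is
an indeterminate and
\[
 P_I=\pm P_\varnothing\,[I]\quad(|I|\text{ even}),\qquad
 P_I=\pm P_\varnothing\,[I\infty]\quad(|I|\text{ odd}).
\]
Here $I$ is listed in increasing order, and we take the minus sign exactly
when $|I|\equiv3\pmod4$. The Coxeter projection maps the cube of subsets onto
a regular $2m$-gon. Its vertices, which give the frozen coordinates, are the
initial and final intervals, including $\varnothing$.

For $|\alpha|$ even and odd respectively, one has the classical identities
\cite{knuth}
\begin{align*}
 [\alpha][\alpha ijk\infty]&=[\alpha i\infty][\alpha jk]
 -[\alpha j\infty][\alpha ik]+[\alpha k\infty][\alpha ij],\\
 [\alpha\infty][\alpha ijk]&=[\alpha i][\alpha jk\infty]
 -[\alpha j][\alpha ik\infty]+[\alpha k][\alpha ij\infty].
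\end{align*}
With our signs, they become the cube recurrence of \cite{hs}:
\begin{equation}\label{eq:cube}
 P_{Ij}P_{Iik}=P_IP_{Iijk}+P_{Ii}P_{Ijk}+P_{Ik}P_{Iij}
 \qquad(i<j<k,\quad i,j,k\notin I).
\end{equation}

\begin{prop}\label{prop:spinor-seed}
The interval coordinates $P_{[i,j]}$ with $2\leq i\leq j\leq m-1$ form a
cluster of an LP structure on $S_m$.
\end{prop}
\begin{proof}
They have degree one, so they are pairwise nonassociated primes. Attach to an
arbitrary interval $[i,j]$ the entry $C_{ij}$ if $i<j$, and $C_{i\infty}$ if
$i=j$. Then $P_{[i,j]}$ is $\pm P_{[i+1,j-1]}$ times this entry, plus terms
involving only $P_\varnothing$ and entries attached to proper subintervals.
Hence $P_\varnothing$ and the interval coordinates generate $\F$. Their
Jacobian matrix is triangular, and gives
$\omega=\pm P_\varnothing^{2m-1}dP_\varnothing\wedge\bigwedge dC_{ij}$.
Apply Remark~\ref{rem:cell} and Proposition~\ref{prop:chart}.
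\end{proof}

\begin{remark}
These intervals are the interior vertices of a rhombus tiling of the
$2m$-gon. By Lemma~\ref{lem:partner} and \eqref{eq:cube}, flips of tilings
are mutations. All tilings are connected by flips \cite{hs}, so this
structure is the LP algebra generated by the cube recurrence; compare
\cite[Section~7]{lp}.
\end{remark}

\begin{lem}\label{lem:monotone}
If polynomial curves are dense on $S_m$, then they are dense on $S_{m+1}$.
\end{lem}
\begin{proof}
Let $A,K,R$ refer to $S_m$, and let $R'\supset R$ be the ring of $S_{m+1}$.
The coordinates $P_I$ with $m+1\in I$ are linear forms over $R$ in the $m+1$
new entries of $C$. Those among them which are frozen,
$\xi_i=P_{[i,m+1]}$ for $1\leq i\leq m+1$, form a triangular system with
diagonal entries $\pm P_{[i+1,m]}\in A$. Thus $R'$ lies in the polynomial
ring $(K\otimes_AR)[\xi]$, and all its frozen coordinates lie in $A[\xi]$.
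Every polynomial curve $\rho:R\to\kk[T]$ therefore extends to a polynomial
curve $R'\to\kk(\xi)[T]$. The extension is nonzero on $H\in R'$ as soon as
$\rho$ is nonzero on one coefficient of $H$.
\end{proof}

\subsection{The variety \texorpdfstring{$\OG(6,12)$}{OG(6,12)} is of finite
type}
Take $m=5$. Define a permutation $\tau$ of the subsets of $\{1,\ldots,5\}$ by
requiring that $i+1\in\tau I$ exactly when $i\in I$, for $i<5$, and that
$1\in\tau I$ exactly when $5\notin I$. It permutes the relations
\eqref{eq:cube}. We name the coordinates along its orbits, with $k\in\Z/10$,
as follows.
\[
\begin{array}{c|cccccccccc}
 k&0&1&2&3&4&5&6&7&8&9\\\hline
 a_k&\varnothing&1&12&123&1234&12345&2345&345&45&5\\
 v_k&15&2&13&124&1235&234&1345&245&35&4\\
 d_k&3&14&125&23&134&1245&235&34&145&25\\
 z_k&135&24&135&24&135&24&135&24&135&24
\end{array}
\]
The relations \eqref{eq:cube} with $I=\varnothing$ and $ijk=135,234,123$,
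together with their translates, are
\begin{align}
 v_kd_k&=a_kz_k+a_{k+1}v_{k-2}+a_{k-1}v_{k+2},\label{eq:r1}\\
 d_kz_{k+1}&=a_kv_{k+5}+v_{k+1}d_{k-3}+v_{k-1}d_{k+3},\label{eq:r2}\\
 v_kv_{k+1}&=a_{k-1}a_{k+2}+a_kd_{k+2}+a_{k+1}d_{k-1}.\label{eq:r3}
\end{align}
This system is invariant under the dihedral index changes
$k\mapsto j\pm k$. Using \eqref{eq:r3} at $k=0$, then \eqref{eq:r2} at $k=2$,
and then \eqref{eq:r1} at $k=9$ and $k=1$, we find
\begin{align*}
 z_1v_0v_1&=a_2(a_9z_1+a_0v_7)+d_9(a_1z_1+a_0v_3)+a_0v_1d_5\\
 &=a_2(v_9d_9-a_8v_1)+d_9(v_1d_1-a_2v_9)+a_0v_1d_5.
\end{align*}
After cancelling and translating, this gives
\begin{equation}\label{eq:r4}
 z_{k+1}v_k=d_{k-1}d_{k+1}-a_{k-2}a_{k+2}+a_kd_{k+5}.
\end{equation}

Let $M$ now be the $10\times10$ matrix with nonzero entries $M_{kk}=d_k$,
$M_{k,k-2}=-a_{k+1}$ and $M_{k,k+2}=-a_{k-1}$. For $\eps,\eps'\in\{0,1\}$,
put
\[
 \Theta_{\eps\eps'}=v_3v_7(d_0d_5-a_0a_5)
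 -\eps v_7v_9(a_3d_5+a_2a_5)-\eps'v_1v_3(a_7d_5+a_8a_5).
\]
Define $H$ to be the product of all the coordinates, all the principal minors
of $M$, and all the dihedral images of
\begin{equation}\label{eq:factors}
 d_0v_7-a_7v_1,\qquad v_0v_5-a_0a_5,\qquad\Theta_{\eps\eps'}.
\end{equation}

\begin{lem}\label{lem:H}
The ring $R$ lies in the Laurent ring generated by $z_1$, the $a_k$, and the
$v_k$ with $k$ odd. Moreover, $H\ne0$.
\end{lem}
\begin{proof}
Solve \eqref{eq:r1} for the odd $d_k$, then \eqref{eq:r2} for the even $d_k$,
then \eqref{eq:r3} for the even $v_k$, and finally \eqref{eq:r1} for $z_0$.
This proves the first assertion. Since $\dim R=16$, the sixteen generators
are algebraically independent, and we may set them all equal to $1$. Then
$d_k=3$ for odd $k$, while $(d_k,v_k,z_k)=(7,11,55)$ for even $k$. At this
point $M$ is strictly diagonally dominant, so its principal minors are
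nonzero. The images of the three expressions in \eqref{eq:factors} take the
values
\[
 6\text{ or }22,\qquad 10,\qquad
 20-4\eps-4\eps'\text{ or }121(20-8\eps-8\eps'),
\]
none of which is zero.
\end{proof}

\begin{thm}\label{thm:s5}
Every polynomial curve on $S_5$ kills $H$.
\end{thm}
\begin{proof}
Suppose that $\rho(H)\ne0$. We identify elements of $R$ with their images and
write $|u|=\deg_Tu$. All factors of $H$ are nonzero, and the $a_k$ are
constants.

\smallskip\noindent\emph{Step 1. For every $k$,}
\begin{equation}\label{eq:step1}
 |v_k|+|d_k|\leq|z_k|,\qquad |z_k|>0.
\end{equation}
This is the maximum-degree argument of \cite[Theorem~5.1]{daisey}. By
symmetry, consider odd $k$. Let $I$ be the set of odd indices at which $|v_k|$
is largest, and suppose that this degree exceeds $|z_1|$. By \eqref{eq:r1},
$d_k$ is constant for $k\in I$, and the leading coefficients of the $v_k$
with $k\in I$ form a kernel vector of $M_{I,I}$. But $\det M_{I,I}\ne0$.
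Hence $|v_k|\leq|z_1|$ for all odd $k$, and \eqref{eq:r1} gives the first
inequality. If $|z_1|=0$, then the odd $v_k$ are constant, and
$\rho(R)\subseteq\kk$ by Lemma~\ref{lem:H}. This proves the second.

\smallskip\noindent\emph{Step 2. For no $k$ are $d_{k-1}$ and $d_{k+1}$ both
constant.}
Suppose that $d_9$ and $d_1$ are constant, and put $q=d_1d_9-a_2a_8\in\kk$.
From \eqref{eq:r4} at $k=0,2,8$ we obtain, up to additive constants,
\[
 a_0d_5\equiv z_1v_0,\qquad
 qd_3\equiv z_1(d_9v_2-a_2v_8),\qquad
 qd_7\equiv z_1(d_1v_8-a_8v_2).
\]
The two brackets are factors of $H$. So $|d_k|\geq|z_1|$ for $k=3,5,7$, and
$v_3,v_5,v_7$ are constant by \eqref{eq:step1}. Eliminating $d_5$ between
\eqref{eq:r4} at $k=0$ and \eqref{eq:r1} at $k=5$ gives
\[
 z_1(v_0v_5-a_0a_5)=qv_5+a_0(a_6v_3+a_4v_7).
\]
The left side has positive degree and the right side is constant, a
contradiction.

\smallskip\noindent\emph{Step 3. Each parity class contains an index $k$ with
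$|v_k|=|z_k|$.}
Suppose that $|v_k|<|z_1|$ for all odd $k$. Then \eqref{eq:r1} gives
$|v_k|+|d_k|=|z_1|$ for these $k$. Put $e_j=|v_{j+2}|-|v_{j-2}|$ for odd $j$.
For even $k$, the term $a_kv_{k+5}$ in \eqref{eq:r2} has smaller degree than
the left side, so
\begin{equation}\label{eq:step3}
 0\leq|d_k|\leq\max(e_{k-1},-e_{k+1}).
\end{equation}
We claim that $e_{j-2}\leq0=e_j\leq e_{j+2}$ for some $j$. This is clear if
all the $e_j$ vanish. Otherwise, since their sum is zero, there is a negative
term $e_{j-2}$ such that the next nonzero term in cyclic order is positive.
By \eqref{eq:step3}, $e_j$ is not positive. So $e_j=0$ and $e_{j+2}\geq0$, as
claimed. Now \eqref{eq:step3} makes $d_{j-1}$ and $d_{j+1}$ constant,
contrary to Step~2.

\smallskip\noindent\emph{Step 4. Conclusion.}
By Step~3 we may translate the indices so that $|v_0|=|z_0|\geq|z_1|$. Then
no coordinate has larger degree than $v_0$. By \eqref{eq:step1} and
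\eqref{eq:r3}, the polynomials $d_0,v_1,v_9$ are constant. If
$|u|\leq|z_1|$, let $\bar u$ denote the value of $u/z_1$ at $T=\infty$.
Equation \eqref{eq:r2} at $k=0$ gives
\begin{equation}\label{eq:step4}
 d_0=a_0\bar v_5+v_1\bar d_7+v_9\bar d_3.
\end{equation}
By Step~3 again, $|v_k|=|z_1|$ for some $k\in\{3,5,7\}$, and the
corresponding $d_k$ is constant. Reflecting if necessary, assume that $k=3$
or $k=5$.

If $k=3$, then $d_5$ is nonconstant by Step~2, so $\bar v_5=0$ by
\eqref{eq:step1}. Thus $d_0=v_1\bar d_7$. In particular $|d_7|=|z_1|$, so
$v_7$ is constant, and \eqref{eq:r1} gives $v_7\bar d_7=a_7$. Hence
$d_0v_7-a_7v_1=0$, although this is a factor of $H$.

If $k=5$, then $d_3$ and $d_7$ are nonconstant, so $\bar v_3=\bar v_7=0$, and
\eqref{eq:r1} gives $\bar v_5=a_5/d_5$. Let $\eps=1$ if $v_3$ is constant and
$\eps=0$ otherwise, and define $\eps'$ in the same way from $v_7$. By
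\eqref{eq:r1} and \eqref{eq:step1},
\[
 \bar d_3=\eps\,\frac{a_3+a_2\bar v_5}{v_3},\qquad
 \bar d_7=\eps'\,\frac{a_7+a_8\bar v_5}{v_7}.
\]
Substituting in \eqref{eq:step4} and multiplying by $v_3v_7d_5$ gives
$\Theta_{\eps\eps'}=0$. This too is a factor of $H$, so neither case can
occur.
\end{proof}

\subsection{The variety \texorpdfstring{$\OG(7,14)$}{OG(7,14)} is not of
finite type}
As for the Freudenthal variety, we move to a cell on which the equations have
a cyclic symmetry, this time of order three.

\begin{thm}\label{thm:s6}
Polynomial curves are dense on $S_6$.
\end{thm}
\begin{proof}
Apply the Weyl group element which takes the symmetric difference with
$\{3,4\}$ and then permutes the labels by $(35)(46)$. The twelve frozen
subsets become $12$, $34$, $56$, their three pairwise unions, and the six
cyclic intervals of length three in $\Z/6$. Put $z=P_\varnothing$. For
$i=1,3,5$, divide row and column $i$ of $C$ by $C_{i,i+1}\in K(z)$, so that
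$C_{12}=C_{34}=C_{56}=1$. For $j\in\Z/3$, name the other entries
\begin{gather*}
 p_j=C_{2j,\infty},\qquad p_j'=C_{2j-1,2j+1},\qquad s_j=C_{2j,2j+1},\\
 q_j=C_{2j+1,\infty},\qquad q_j'=C_{2j,2j+2},\qquad t_j=C_{2j-1,2j+2}.
\end{gather*}
These eighteen entries are algebraically independent over $\CC$, and $R$ lies
in the $K(z)$-algebra that they generate. Up to sign, the Pfaffians of the
nine remaining frozen subsets are
\begin{equation}\label{eq:bce}
\begin{gathered}
 b_j=p_jp_j'-q_j-s_jq_{j-1},\qquad c_j=q_jq_j'-p_j-s_jp_{j+1},\\
 e_j=1-p_j'q_j'+s_jt_j.
\end{gathered}
\end{equation}
They lie in $K(z)^\times$. Define $\lambda_j,\mu_j,\sigma_j\in\F$ by
\begin{equation}\label{eq:lms}
\begin{gathered}
 s_j\lambda_j=c_jp_j'+e_jq_j+b_j,\qquad s_j\mu_j=b_jq_j'+e_jp_j+c_j,\\
 s_j\sigma_j=e_jp_jq_j+b_jp_j+c_jq_j+b_jc_j.
\end{gathered}
\end{equation}
Multiply the first two of these equations by $p_j$ and $q_j$, and use
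\eqref{eq:bce} to remove $p_jp_j'$ and $q_jq_j'$. This gives
\begin{equation}\label{eq:pq}
 \lambda_jp_j=\sigma_j+c_jq_{j-1},\qquad \mu_jq_j=\sigma_j+b_jp_{j+1}.
\end{equation}
Solving \eqref{eq:lms} for $p_j',q_j'$ and substituting in the formula for
$e_j$ gives
\begin{equation}\label{eq:t}
 b_jc_jt_j=s_j\lambda_j\mu_j-(e_jp_j+c_j)\lambda_j
 -(e_jq_j+b_j)\mu_j+e_j\sigma_j.
\end{equation}

As functions of the eighteen entries, $\lambda_j,\mu_j,\sigma_j$ have degree
one in $t_j$ and do not involve the other $t_i$, while $b_j,c_j$ involve no
$t_i$. Hence $\sigma_j$ and $\Delta_j=\mu_j\lambda_{j+1}-b_jc_{j+1}$ are
nonzero. We can therefore solve \eqref{eq:pq}:
\[
 p_j=\frac{c_j\sigma_{j-1}+\mu_{j-1}\sigma_j}{\Delta_{j-1}},\qquad
 q_j=\frac{b_j\sigma_{j+1}+\lambda_{j+1}\sigma_j}{\Delta_j}.
\]
Let $L_1=K(z,\lambda_j,\mu_j:j\in\Z/3)$, and put
\[
 \Phi_j=1+\frac{\sigma_{j-1}}{\Delta_{j-1}}+\frac{\sigma_{j+1}}{\Delta_j}
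 +e_j\frac{\sigma_{j-1}\sigma_{j+1}}{\Delta_{j-1}\Delta_j}.
\]
The last equation of \eqref{eq:lms} shows that
$s_j-b_jc_j\Phi_j/\sigma_j\in L_1[\sigma_0,\sigma_1,\sigma_2]$. Recovering
$p_j',q_j',t_j$ from \eqref{eq:lms} and \eqref{eq:t}, we conclude that
\[
 R\subseteq L_1[\sigma_j,\ \Phi_j/\sigma_j:j\in\Z/3].
\]
Since $L_1$ has $19$ generators over $\CC$ and $h+n=22$, the $\sigma_j$ are
algebraically independent over $L_1$.

Now put $\eta=\Phi_0/\sigma_0$ and $L=L_1(\eta)$. Then
$\sigma_0=\Phi_0/\eta\in L[\sigma_1,\sigma_2]$. In this polynomial ring,
$\Phi_1$ is congruent to $\phi(\sigma_2)$ modulo $\sigma_1$, and $\Phi_2$ is
congruent to $\psi(\sigma_1)$ modulo $\sigma_2$, where
\begin{align*}
 \phi(t)&=1+\frac t{\Delta_1}+\frac1{\eta\Delta_0}
 \Bigl(1+\frac t{\Delta_2}\Bigr)\Bigl(1+\frac{e_1t}{\Delta_1}\Bigr),\\
 \psi(t)&=1+\frac t{\Delta_1}+\frac1{\eta\Delta_2}
 \Bigl(1+\frac t{\Delta_0}\Bigr)\Bigl(1+\frac{e_2t}{\Delta_1}\Bigr).
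\end{align*}
Both polynomials have degree two. Their constant terms are nonzero because
$\eta$ is transcendental over $L_1$. Since
\[
 R\subseteq L\bigl[\sigma_1,\sigma_2,\phi(\sigma_2)/\sigma_1,
 \psi(\sigma_1)/\sigma_2\bigr],
\]
Lemma~\ref{lem:ranktwo} applies with $u=\sigma_1$ and $w=\sigma_2$.
\end{proof}

\subsection{Grassmannians}
A cluster algebra need not coincide with the LP algebra generated by one of
its seeds \cite[Section~4]{lp}. We check that this difficulty does not arise
for Scott's structure.

\begin{prop}\label{prop:grass}
The Grassmannian $\Gr(k,l)$ has an LP structure which is of finite type if
and only if $(k-2)(l-k-2)<4$.
\end{prop}
\begin{proof}
By \cite{scott}, $R$ is a cluster algebra over $A$, with finitely many
cluster variables exactly when $(k-2)(l-k-2)<4$. Its cluster variables are
irreducible and pairwise nonassociated \cite{gls-fact}. They are Laurent
polynomials over $A$ in each cluster $\mathbf x$
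\cite[Proposition~11.2]{fz2}, so
$R[(x_1\cdots x_n)^{-1}]=A[\mathbf x^{\pm1}]$. The form $\omega$ of
$\mathbf x$ has no zeros or poles on this chart, and a cluster mutation
changes only its sign. The chart of the $i$th neighbouring cluster contains
the generic point of the divisor $x_i=0$. Thus $\omega/\omega_0$ is a unit of
$R$, and Proposition~\ref{prop:chart} gives an LP structure with cluster
$\mathbf x$. By Lemma~\ref{lem:partner} and induction on the number of
mutations, its clusters agree with Scott's up to scalars.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
LP structures are supplied by Example~\ref{ex:quadric} for quadrics,
Proposition~\ref{prop:grass} for Grassmannians,
Proposition~\ref{prop:spinor-seed} for spinor varieties, the main theorem of
\cite{dd} for the Cayley plane, and Theorem~\ref{thm:e7-seed} for the
Freudenthal variety. This proves (1).

By Proposition~\ref{prop:criterion}, either all LP structures on $X$ are of
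finite type or none is. The structures just listed are of finite type for
quadrics, for the Cayley plane, and for exactly those Grassmannians with
$(k-2)(l-k-2)<4$. Polynomial curves are not dense on $S_5$, by
Lemma~\ref{lem:H} and Theorem~\ref{thm:s5}, and they are dense on $S_6$, by
Theorem~\ref{thm:s6}. Lemma~\ref{lem:monotone} then shows that $S_m$ is of
finite type exactly when $m\leq5$. Theorem~\ref{thm:e7-dense} excludes the
Freudenthal variety. Comparison with the table in
Section~\ref{sec:preliminaries} proves (2) and (3).
\end{proof}

\begin{thebibliography}{KMRT98}
\bibitem[Dai26]{daisey}
O.~Daisey, Linear Laurent phenomenon algebras are of finite type,
arXiv:2610.17441 (2026).

\bibitem[DD24]{dd}
O.~Daisey and T.~Ducat, A Laurent phenomenon for the Cayley plane,
\emph{SIGMA} 20 (2024), 033.

\bibitem[Duc21]{ducat}
T.~Ducat, The 3-dimensional Lyness map and a self-mirror log Calabi--Yau
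3-fold, arXiv:2105.07843 (2021).

\bibitem[Fei26a]{fei-branching}
J.~Fei, Symmetric branching via Laurent phenomenon algebras,
arXiv:2609.32425 (2026).

\bibitem[Fei26b]{fei-theta}
J.~Fei, Theta functions and intrinsic mirrors of Laurent phenomenon algebras,
arXiv:2611.32571 (2026).

\bibitem[FZ03]{fz2}
S.~Fomin and A.~Zelevinsky, Cluster algebras II: Finite type classification,
\emph{Invent. Math.} 154 (2003), 63--121.

\bibitem[FZ07]{fz4}
S.~Fomin and A.~Zelevinsky, Cluster algebras IV: Coefficients,
\emph{Compos. Math.} 143 (2007), 112--164.

\bibitem[GHK15]{ghk}
M.~Gross, P.~Hacking and S.~Keel, Birational geometry of cluster algebras,
\emph{Algebr. Geom.} 2 (2015), 137--175.

\bibitem[GLS08]{gls-flag}
C.~Geiss, B.~Leclerc and J.~Schr\"oer, Partial flag varieties and
preprojective algebras, \emph{Ann. Inst. Fourier} 58 (2008), 825--876.

\bibitem[GLS13]{gls-fact}
C.~Geiss, B.~Leclerc and J.~Schr\"oer, Factorial cluster algebras,
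\emph{Doc. Math.} 18 (2013), 249--274.

\bibitem[HS10]{hs}
A.~Henriques and D.~E.~Speyer, The multidimensional cube recurrence,
\emph{Adv. Math.} 223 (2010), 1107--1136.

\bibitem[KMRT98]{kmrt}
M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The Book of
Involutions}, Amer. Math. Soc. Colloq. Publ. 44, 1998.

\bibitem[Knu96]{knuth}
D.~E.~Knuth, Overlapping Pfaffians, \emph{Electron. J. Combin.} 3(2) (1996),
R5.

\bibitem[Kos59]{kostant}
B.~Kostant, The principal three-dimensional subgroup and the Betti numbers of
a complex simple Lie group, \emph{Amer. J. Math.} 81 (1959), 973--1032.

\bibitem[LM01]{lm}
J.~M.~Landsberg and L.~Manivel, The projective geometry of Freudenthal's
magic square, \emph{J. Algebra} 239 (2001), 477--512.

\bibitem[LP16a]{lp}
T.~Lam and P.~Pylyavskyy, Laurent phenomenon algebras,
\emph{Camb. J. Math.} 4 (2016), 121--162.

\bibitem[LP16b]{lp-linear}
T.~Lam and P.~Pylyavskyy, Linear Laurent phenomenon algebras,
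\emph{Int. Math. Res. Not.} (2016), 3163--3203.

\bibitem[Mil54]{mills}
W.~H.~Mills, A method for solving certain Diophantine equations,
\emph{Proc. Amer. Math. Soc.} 5 (1954), 473--475.

\bibitem[Sco06]{scott}
J.~S.~Scott, Grassmannians and cluster algebras,
\emph{Proc. London Math. Soc.} 92 (2006), 345--380.
\end{thebibliography}
\end{document}
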